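# Spectral flow and a second Efimov tower for two impurities and one condensed boson at arbitrary mass ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two impurities bound by a boson from a weakly interacting condensate are studied without the Born-Oppenheimer approximation. We determine the number of trimers up to a bounded remainder, both in Zinner's model and in Naidon's one-quasiparticle model. For Zinner's model we prove that the critical coherence lengths obey Efimov scaling at general mass ratio. We also show that in this model the condensate displaces the Efimov effect rather than removing it. At a finite positive scattering length, phonon exchange binds an infinite tower of trimers with a new exponent, which we give in closed form. For fermionic impurities this tower exists above the mass ratio 5.31, compared with 13.6 in vacuum. In Naidon's model the same mechanism acts at every scattering length, and we find the exact condition under which the number of states is infinite.

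## 1 Introduction

Three particles with resonant short-range forces can form an infinite geometric sequence of bound states, the Efimov trimers [1,2]. The sequence is dense when two heavy particles exchange a light one. In atomic mixtures the light atoms are often condensed, which raises the question of how many trimers survive.

Zinner [3,4] gave the light boson the Bogoliubov dispersion and used the Born-Oppenheimer approximation. He found that the two-body threshold moves to a positive scattering length $a$. He also argued that the smaller of $|a|$ and the coherence length $\xi$ limits the number of trimers. In Ref. [4] he solved a fitted potential numerically for the mass ratio 80. The trimers left the spectrum at critical values of $\xi$ that followed Efimov scaling, much as they do in a Fermi sea [5]. The extension to other mass ratios was left as a conjecture.

Naidon [6] restored the coherence factor and the coupling to the condensate mode. He solved the resulting equation numerically for the mass ratio 19 and concluded that finitely many states remain, while cautioning that his ansatz produces spurious power-law tails beyond $\xi$. Later work has addressed bipolaron binding [7] and the static induced potential [8,9]. Rigorous results on the trimer spectrum are available in vacuum [10,11]. Modified dispersions are known to change few-body scaling in spin chains and lattices [12], and the exchange of a resonant pair can produce a nearly inverse-square force [13]. We know of no derivation of the level count or the spectral flow in a condensate at finite mass ratio.

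Here we treat the three-body equations of both models with no further approximation. We obtain a counting law with two logarithmic terms, prove the conjecture of Ref. [4], and show that the rule based on $\min(|a|,\xi)$ fails near a shifted resonance. The proofs are in the appendices. They start from the reduction to convolution operators in logarithmic momentum used in Ref. [10].

## 2 Model

The bosons have mass $m$, density $n_0$ and scattering length $a_B>0$, and $\xi=(8\pi n_0a_B)^{-1/2}$. The two identical impurities have mass $M$. We set $\hbar=2m=1$ and $\eta=m/M$. The Bogoliubov dispersion is

$$\omega(k)=k\sqrt{k^2+q^2},\qquad q=\sqrt2/\xi .$$

(The integral equation of Ref. [4] has $q=1/\xi$, which only rescales $\xi$.) The total momentum is zero. If the impurities have momenta $\mathbf p,\mathbf p'$, the free energy is $h=\omega(k)+\eta(p^2+p'^2)$, where $k=|\mathbf p+\mathbf p'|$.

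A bound state of energy $-z$ has the wave function $[f(\mathbf p)\pm f(\mathbf p')]/(h+z)$, with the upper sign for bosonic impurities. The contact condition gives the Skorniakov-Ter-Martirosian equation [14] $\Gamma(z)f=0$, where

$$(\Gamma f)(\mathbf p)=\big[D(p,z)+R_0^2p^3\big]f(\mathbf p)\mp\int\frac{d^3p'}{4\pi}\frac{W(k)f(\mathbf p')}{h+z},\tag{1}$$

$$D(p,z)=-\frac{\pi}{2(1+\eta)a}+\int\frac{d^3k}{4\pi}\left[\frac1{(1+\eta)k^2}-\frac{W(k)}{\omega(k)+\eta|\mathbf k-\mathbf p|^2+\eta p^2+z}\right]-\frac{4\pi^2\bar n}{2\eta p^2+z}.\tag{2}$$

We consider two cases.

- **Model I** has $W=1$ and $\bar n=0$. This is the effective Hamiltonian of Refs. [3,4] with mobile impurities.
- **Model II** has $W=u_k^2=\frac12\big[1+(k^2+q^2/2)/\omega\big]$ and $\bar n=n_0$. For bosonic impurities this is Eqs. (9) and (10) of Ref. [6]. The wave function then carries a factor $u_k$ and has a component without a quasiparticle.

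The term $R_0^2p^3$ is a three-body regulator of the type suggested in Ref. [15], and $R_0$ is the three-body parameter. Theorem 1 below holds, with the same proof, if it is replaced by a sharp cut-off $p<1/R_0$ as in Ref. [6].

We work in one partial wave $\ell$, even for bosons and odd for fermions, and do not count its $(2\ell+1)$-fold degeneracy.

### 2.1 Counting bound states

Appendix B shows that $D(p,z)$ is smallest at $p=0$. The continuum therefore starts at $-z_*$, where $z_*$ is the least $z\ge0$ with $D(0,z)\ge0$. In Model II, $z_*$ is always positive.

Suppose that $h+z$ is lowered to $h'+z'$, either by lowering $z$ or, in Model I, by changing $\omega$. Symmetrizing Eq. (1) gives

$$\langle f,(\Gamma-\Gamma')f\rangle\ge\frac12\iint\frac{d^3p\,d^3p'}{4\pi}\,W\left[\frac1{h'+z'}-\frac1{h+z}\right]|f(\mathbf p)\pm f(\mathbf p')|^2 .\tag{3}$$

Thus the eigenvalues of $\Gamma(z)$ increase strictly with $z$. They are positive for large $z$ (Appendix B). For $z\ge z_*$, the number $N_\ell(z)$ of trimers below $-z$ consequently equals the number of negative eigenvalues of $\Gamma(z)$.

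## 3 Three-Body Bound States

### 3.1 Impurity-impurity Potential

Equation (1) has two scale-invariant regimes.

For $q\ll p\ll1/R_0$ it reduces to the resonant vacuum equation. We write $s_\ell$ for its Efimov exponent, defined in Appendix A, and put $s_\ell=0$ when there is no Efimov effect. For $\ell=0$,

$$s_0\cosh\frac{\pi s_0}2=\frac{2\sinh s_0\phi}{\sin2\phi},\qquad \sin\phi=\frac M{M+m}.\tag{4}$$

For $\ell=1$, $s_1>0$ requires $M/m>13.6$ [1,2].

The second regime lies at $p\ll q$. There $D(p,z)\simeq D(0,z)+bp^2$, and the exchange kernel behaves as $c_*/k$. With $\Omega=\omega+\eta k^2$,

$$b=\int_0^\infty k^2dk\,W\left[\frac{2\eta}{(\Omega+z)^2}-\frac{4\eta^2k^2}{3(\Omega+z)^3}\right]+\frac{8\pi^2\eta\bar n}{z^2}.\tag{5}$$

In Model I we evaluate $b$ at $z=0$. The singularity comes from the phonon energy, and $c_*=1/q$. In Model II we evaluate $b$ at $z=z_*$. The singularity comes from $u_k^2\simeq q/4k$, and $c_*=q/4z_*$.

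The Fourier transform of $1/k$ is an inverse square, so the equation at large separation $R$ is

$$\left(-\nabla^2-\frac g{R^2}\right)f=-\frac{D(0,z)}b\,f,\qquad g=\frac{c_*}b .$$

This motivates the definition

$$\sigma_\ell=\sqrt{g-(\ell+\tfrac12)^2},\tag{6}$$

with $\sigma_\ell=0$ if the radicand is negative.

In Model I the integrals are elementary (Appendix A). Let $J=\arccos\eta/\sqrt{1-\eta^2}$, continued analytically to $\eta\ge1$. Then $D(0,0)$ vanishes at $a=a_c$, where

$$\frac1{a_c}=\frac{2q}\pi\,\frac{1-\eta J}{1-\eta},\tag{7}$$

and

$$g=\frac3{4(1-j)},\qquad j=\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{(1+\eta\sin\theta)^3}=\frac{2+\eta^2-3\eta J}{2(1-\eta^2)^2}.\tag{8}$$

The strength $g$ does not depend on the density. It increases with $M/m$, starting from $3/4$, so $\sigma_0>0$ at every mass ratio. For heavy impurities $g\simeq M/\pi m$, which corresponds to the potential $-\hbar^2/\pi mR^2$.

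### 3.2 Solutions and Spectral Flow

We exclude the borderline parameters at which $s_\ell$ or $\sigma_\ell$ is just about to become positive. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

**Theorem 1 (number of trimers).** *Take $q$ as the unit of momentum. Let $R_0\le1$, $|1/a|\le C_0$ and $z_*\le z\le C_0$. Put $\zeta=z$ in Model I, $\zeta=z-z_*$ in Model II, and*

$$\kappa=\min\{1,\;D(0,z)^{1/2}+\zeta\}.$$

*Then*

$$N_\ell(z)=\frac{s_\ell}\pi\ln\frac1{R_0}+\frac{\sigma_\ell}\pi\ln\frac1\kappa+O(1).\tag{9}$$

*The bound on the remainder depends only on $\eta$, $\ell$ and $C_0$, and in Model II on $\xi/a$ and $n_0a_B^3$. If $\kappa=0$, the second term is infinite for $\sigma_\ell>0$ and absent otherwise.*

In Model I at unitarity $\kappa\asymp1$, so Eq. (9) proves the estimate $N\simeq(s_0/\pi)\ln(\xi/R_0)$ of Refs. [3,4]. The next result describes the individual levels.

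**Theorem 2 (spectral flow).** *Consider Model I with $1/a=0$, fixed $R_0$ and $s_\ell>0$. The $n$th energy $E_n(\xi)$ decreases with $\xi$, and*

$$E_n(\infty)\le E_n(\xi)\le E_n(\infty)+\frac{\hbar^2}{2m\xi^2}\tag{10}$$

*whenever the right side is negative. For $\zeta\ge0$, let $\xi_n(\zeta)$ be the coherence length above which $E_n<-\zeta q^2$. Then*

$$\lim_{n\to\infty}e^{-n\pi/s_\ell}\,\xi_n(\zeta)/R_0\tag{11}$$

*exists and is positive and finite.*

The values $\xi_n(0)$ are the critical coherence lengths, so their ratios tend to $e^{\pi/s_\ell}$. The other values of $\zeta$ show that the whole flow becomes self-similar. Equation (10) guarantees that a trimer survives as long as its vacuum binding energy exceeds the chemical potential of the condensate.

Away from unitarity, the second term in Eq. (9) changes the picture.

**Theorem 3 (second tower).** *Consider Model I at $a=a_c$, or Model II at any $a$. Let $qR_0\le1$ and $\sigma_\ell>0$. Then there are infinitely many trimers, and for large $n$ their binding energies relative to the continuum satisfy*

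$$B_n\asymp q^2e^{-2\pi n/\sigma_\ell}.\tag{12}$$

*If $s_\ell=0$, this estimate is uniform in $R_0$. For all but countably many values of $R_0/\xi$, the sequence $B_ne^{2\pi n/\sigma_\ell}$ converges.*

Table 1 evaluates the formulas for a few mass ratios. At $M/m=80$ the exact vacuum factor is 2.37, compared with the Born-Oppenheimer value 2.42 in Ref. [4].

| $M/m$ | $\ell$ | $\xi/a_c$ | $g$ | $e^{\pi/s_\ell}$ | $e^{\pi/\sigma_\ell}$ |
|---|---|---|---|---|---|
| 1 | 0 | 0.60 | 15/16 | 1986 | 44.2 |
| 19 | 0 | 0.87 | 6.59 | 5.46 | 3.48 |
| 80 | 0 | 0.89 | 26.0 | 2.37 | 1.86 |
| 10 | 1 | 0.85 | 3.74 | none | 13.2 |

*Table 1. Position of the shifted resonance and scaling factors of the two towers in Model I.*

In Model I, both $a_c$ and $\xi$ are finite where the number of trimers diverges. Let $\delta=\xi/a-\xi/a_c$ be small. For $\delta<0$ we have $z_*=0$ and $\kappa\asymp|\delta|^{1/2}$ at threshold. For $\delta>0$ we have $\kappa=z_*\asymp\delta$. The total number of trimers is therefore

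$$N_\ell=\frac{s_\ell}\pi\ln\frac\xi{R_0}+O(1)+\frac{\sigma_\ell}{2\pi}\times\begin{cases}\ln(1/|\delta|),&\delta<0,\\ 2\ln(1/\delta),&\delta>0.\end{cases}\tag{13}$$

The count grows twice as fast on the side where the dimer is bound. The vacuum Efimov effect has no such asymmetry.

For fermionic impurities, $\sigma_1>0$ is equivalent to $j>2/3$, that is, $M/m>5.31$. Between 5.31 and 13.6 the Bogoliubov dispersion thus creates an Efimov effect where the vacuum has none. The scale of this tower is set by $\xi$, and Eq. (12) remains valid as $R_0\to0$.

In Model II, $\kappa$ vanishes at threshold for every $a$, which leaves two possibilities.

- If $g<(\ell+\frac12)^2$, the number of states is finite. For $s_\ell>0$, at fixed $n_0a_B^3$ and $\xi/a$, the $n$th state disappears at a density $\asymp R_0^{-3}e^{-3\pi n/s_\ell}$.
- If $g>(\ell+\frac12)^2$, the number of states is infinite, and no level reaches the continuum along this flow.

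At unitarity and to leading order in the gas parameter,

$$g\simeq\frac{2(1+\eta)^2}{\pi^{5/6}\eta(6+5\eta)}\,(n_0a_B^3)^{1/6}.\tag{14}$$

For $n_0a_B^3=10^{-6}$ this gives $g\simeq0.26$ at $M/m=19$ and $g\simeq1.0$ at $M/m=80$. The $s$-wave threshold $g=1/4$ is therefore reached under ordinary conditions.

## 4 Discussion

Two logarithms govern the trimer spectrum. The first counts vacuum-like states with sizes between $R_0$ and $\xi$, and it accounts for the flow observed in Ref. [4]. The second counts states larger than $\xi$, which are bound by the exchange of one phonon. It is missed if the induced potential is set to zero beyond $\xi$.

These statements are exact for Eq. (1), which keeps at most one quasiparticle. In the full theory of a scalar condensate, the static potential between heavy impurities is of Yukawa form with an $R^{-7}$ tail [9]. The infinite towers should therefore not be expected to persist to arbitrarily large sizes in such a gas. In Model I, the tower is a new form of the Efimov effect for a conserved particle whose dispersion is linear at low momentum. In Model II, it identifies when the truncation fails qualitatively near threshold and sharpens the warning in Ref. [6].

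We have not computed the limits in Theorems 2 and 3. Nor have we treated the borderline parameters or removed the countable exception in Theorem 3.

## Appendix A: Integrals

In Model I set $q=1$, $k=\tan\theta$ and $S=\sin\theta$. Then $\Omega=k(1+\eta S)/\cos\theta$ and $J=\int_0^{\pi/2}d\theta/(1+\eta S)$. The condition $D(0,0)=0$ becomes

$$\frac\pi{2a_c}=\int_0^{\pi/2}\frac{d\theta}{(1+S)(1+\eta S)}=\frac{1-\eta J}{1-\eta},$$

which is Eq. (7). The same substitution in Eq. (5) gives

$$b+\frac43j=\frac23\int_0^{\pi/2}\frac{3\eta+(2+\eta^2)S}{(1+\eta S)^3}\,d\theta=-\frac23\left[\frac{\cos\theta}{1+\eta S}+\frac{\cos\theta}{(1+\eta S)^2}\right]_0^{\pi/2}=\frac43 .$$

Together with $j=-\frac12(\eta J)''$ and $(1-\eta^2)J'=\eta J-1$, this proves Eq. (8).

For $q=0$ and $1/a=0$,

$$D=\frac{\pi}{2(1+\eta)^{3/2}}\left[z+\frac{\eta(2+\eta)}{1+\eta}p^2\right]^{1/2}-\frac{4\pi^2\bar n}{2\eta p^2+z}.\tag{A1}$$

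As $q\to0$ at fixed density in Model II, it follows that

$$z_*\to(1+\eta)k_0^2,\qquad z_*b\to\frac{\pi k_0\eta(6+5\eta)}{4(1+\eta)^2},\qquad k_0=(8\pi n_0)^{1/3}.$$

Inserting these limits in $g=q/4z_*b$ gives Eq. (14).

The two scale-invariant regimes are described by the convolution kernels

$$K_{\rm uv}(t)=\frac1{2\pi\cos\phi}\int_{-1}^1\frac{P_\ell(x)\,dx}{\cosh t-x\sin\phi},\qquad K_{\rm ir}(t)=\frac g{2\ell+1}e^{-(\ell+1/2)|t|}.$$

The second has the Fourier transform $\hat K_{\rm ir}(s)=g/[s^2+(\ell+\frac12)^2]$. The first is a sum of powers $\cosh^{-n}t$ with nonnegative coefficients, because $\int_{-1}^1P_\ell\,x^{n-1}dx\ge0$. The transform of $\cosh^{-n}t$ is a positive multiple of the squared modulus of Euler's gamma function at $(n+is)/2$, which has a negative derivative for $s>0$.

Both transforms therefore have a negative derivative for $s>0$. Both are also even, analytic and $O(s^{-2})$ in a strip around the real axis. If $\hat K(0)>1$, the equation $\hat K=1$ has exactly one positive root, and it is simple. This root is $s_\ell$ for $K_{\rm uv}$ and $\sigma_\ell$ for $K_{\rm ir}$. The excluded borderline cases are those with $\hat K(0)=1$.

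## Appendix B: The Kernel

From now on $q=1$, $P=\max(p,p')$ and $\Delta=D+R_0^2p^3$. The constants $c,C>0$ have the dependence stated in Theorem 1. The exchange kernel in the partial wave $\ell$ is

$$X(p,p')=\frac12\int_{-1}^1dx\,P_\ell(x)\frac{W}{h+z},\qquad k^2=p^2+p'^2-2pp'x .$$

Put $t=\ln p$ and $\varphi=p^{3/2}\Delta^{1/2}f$. The quadratic form of $\Gamma$ becomes that of $1-K$ on $L^2(dt)$, with

$$K(t,t')=\frac{(pp')^{3/2}X(p,p')}{\sqrt{\Delta(p)\Delta(p')}} .$$

**Diagonal term.** Write $1/(h+z)=\int_0^\infty e^{-\tau(h+z)}d\tau$. The function $We^{-\tau\omega}$ is radially decreasing, so its overlap with $e^{-\tau\eta|\mathbf k-\mathbf p|^2}$ is largest at $p=0$. Hence $D(p,z)\ge D(0,z+\eta p^2)$. Since $\partial_zD(0,z)\ge c(1+z)^{-1/2}$,

$$\Delta(p)\ge D(0,z)+\frac{c\,p^2}{1+p}+R_0^2p^3 .\tag{B1}$$

For $p\le1$, write $h+z=A+Y$ with $A=\Omega+z$ and $Y=2\eta(p^2-\mathbf p\cdot\mathbf k)$. Both $A/W$ and $(A+Y)/W$ exceed $ck(1+k)$. The region $k<p$ then contributes $O(p^3)$ to $D(p,z)-D(0,z)$. For $k>p$ we use $|Y|\le Cpk$ and

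$$\frac1A-\frac1{A+Y}=\frac Y{A^2}-\frac{Y^2}{A^3}+\frac{Y^3}{A^3(A+Y)} .$$

The last term contributes $O(p^3)$. After the angular average, the first two give $p^2$ times the integral in Eq. (5), up to $O(p^3)$.

Moving $z$ to its reference value changes Eq. (5) by $O(\zeta^{1/2})$. In Model I this follows from $z/(\Omega+z)\le(z/\Omega)^{1/2}$, and in Model II the dependence on $z$ is smooth. Thus

$$D(p,z)=D(0,z)+bp^2\big[1+O(p+\zeta^{1/2})\big],\qquad p\le1,\tag{B2}$$

and $b>0$ by Eq. (B1). In the same way, $D(0,z)$ exceeds its value at $\zeta=0$ by $c_1\zeta[1+O(\zeta^{1/2})]$, with $c_1>0$.

For $p\ge1$, we compare with Eq. (A1) using $0\le\omega-k^2\le\frac12$ and $0\le W-1\le Ck^{-1}(1+k)^{-3}$. This gives

$$D(p,z)=\frac{\pi\cos\phi}{2(1+\eta)}\,p+O(1),\qquad p\ge1.\tag{B3}$$

**Exchange term.** The angular averages of $k^{-1}$ and $k^{-3/2}$ are at most $P^{-1}$ and $2P^{-3/2}$, and $h\ge c(k+P^2)$. It follows that

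$$|X|\le\frac C{P(1+P)},\qquad\text{and also }|X|\le\frac 1z\text{ in Model I}.\tag{B4}$$

Let $X_{\rm ir}$ and $X_{\rm uv}$ be the partial waves of $c_*/k$ and of $1/[k^2+\eta(p^2+p'^2)]$. Then

$$|X-X_{\rm ir}|\le\frac CP\left(P+\frac\zeta P\right)^{1/2}\quad(P\le1),\qquad |X-X_{\rm uv}|\le\frac C{P^4}\quad(P\ge1).\tag{B5}$$

For the first bound in Model I, use $0\le h+z-k\le C(P^2+\zeta)$ and $k^{-1}-(k+B)^{-1}\le B^{1/2}k^{-3/2}$ for $B\ge0$. In Model II, use $W=1/4k+O(1)$ and $h+z=z_*+O(P+\zeta)$. The second bound follows from the inequalities used for Eq. (B3).

**The full kernel.** Equations (B1) and (B4) give

$$|K(t,t')|\le Ce^{-|t-t'|/2}.\tag{B6}$$

They also give $|K|\le C(p/\kappa)^{1/2}$ for $p\le\kappa$, and $|K|\le C/(R_0p)$ for $p\ge1/R_0$.

Assume $\kappa>0$. Let $\chi_{\rm ir}$ and $\chi_{\rm uv}$ be the indicators of the intervals $[\ln\kappa,0]$ and $[0,\ln(1/R_0)]$, which we call plateaus. Let $d(t)$ be the distance to the nearest of their three end points. Then

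$$K=\chi_{\rm ir}K_{\rm ir}\chi_{\rm ir}+\chi_{\rm uv}K_{\rm uv}\chi_{\rm uv}+V,\qquad |V(t,t')|\le Ce^{-[d(t)+d(t')]/8}.\tag{B7}$$

To see this, suppose $d(t)\ge d(t')$. If $|t-t'|\ge d(t)/2$, Eq. (B6) suffices. Otherwise both points lie in the same one of the four intervals defined by the end points, at distance at least $d(t)/2$ from its ends. On a plateau, Eqs. (B2), (B3) and (B5) give $V=O(e^{-d(t)/4})$. On the two outer intervals the same follows from the bounds after Eq. (B6).

These bounds also show that $K$ is Hilbert-Schmidt. By dominated convergence its norm tends to zero as $z\to\infty$, as used in Sec. 2.1.

## Appendix C: Number of States

The case $\kappa=0$ of Theorem 1 follows by letting $z\downarrow z_*$, so assume $\kappa>0$.

Put $w=e^{-\gamma d}$ with $\gamma>0$ small. By Eq. (B7), $w^{-1/2}Vw^{-1/2}$ has a uniformly bounded Hilbert-Schmidt norm. For fixed small $\epsilon>0$, we therefore have $|\langle\varphi,V\varphi\rangle|\le\epsilon\int w|\varphi|^2$ on a subspace of bounded codimension. Replacing $V$ by $\pm\epsilon w$ thus brackets $N_\ell$ up to $O(1)$. It also decouples the four intervals, and the outer two contribute nothing.

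It remains to count the negative directions of $1-K_*\pm\epsilon w$ on a plateau $I$ of length $L$, where $K_*$ is $K_{\rm ir}$ or $K_{\rm uv}$. If $\hat K_*(0)<1$ there are none. Otherwise let $s_*$ be the positive root of $\hat K_*=1$, and define

$$\beta(s)=\left[\frac{(1-\hat K_*(s))(1+s^2)}{s^2-s_*^2}\right]^{1/2}.$$

By Appendix A, $\beta$ is analytic, nonzero and equal to $1+O(s^{-2})$ in a strip. Hence the Fourier multipliers $\beta^{\pm1}-1$ are convolutions with kernels bounded by $Ce^{-\gamma_0|t|}$. We take $\gamma<\gamma_0<1$.

Define $y\in H^1(\mathbb R)$ by $y'+y=\beta\varphi$. Plancherel's theorem and Young's inequality give

$$\langle\varphi,(1-K_*)\varphi\rangle=\int\big(|y'|^2-s_*^2|y|^2\big),\qquad \int w|\varphi|^2\asymp\int w\big(|y'|^2+|y|^2\big).\tag{C1}$$

The second relation holds for any weight with $|(\ln w)'|\le\gamma$.

**Upper bound.** Let $\varphi$ be supported in $I$. The map from $w^{1/2}\varphi$ to the restriction of $y$ to the outside of $I$ has a bounded Hilbert-Schmidt norm. On a subspace of bounded codimension we therefore have $(1+s_*^2)\int_{\mathbb R\setminus I}|y|^2\le\epsilon\int w|\varphi|^2$. On this subspace, for small $\epsilon$, Eq. (C1) gives

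$$\langle\varphi,(1-K_*-\epsilon w)\varphi\rangle\ge\int_I\big[(1-C\epsilon w)|y'|^2-(s_*^2+C\epsilon w)|y|^2\big].$$

**Lower bound.** Take $y\in H_0^1(I)$ and restrict the corresponding $\varphi$ to $I$. The restriction changes the form by at most $C\int\tilde w|\varphi|^2$, where $\tilde w$ equals $w$ on $I$ and 1 outside. By Eq. (C1), the form of $1-K_*+\epsilon w$ on the restricted function is at most

$$\int_I\big[(1+Cw)|y'|^2-(s_*^2-Cw)|y|^2\big].$$

For both Sturm-Liouville forms, the Prüfer angle of a zero-energy solution obeys $\theta'=s_*+O(w)$, and $\int_Iw\le2/\gamma$. By the oscillation theorem, each has $s_*L/\pi+O(1)$ negative eigenvalues. Adding the two plateaus proves Theorem 1.

Equation (12) follows because $\kappa\asymp\zeta^{1/2}$ in the setting of Theorem 3. Equation (10) and the monotonicity in $\xi$ follow from Eq. (3), since $\omega$ increases with $q$ and $k^2\le\omega\le k^2+q^2/2$.

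## Appendix D: Geometric Laws

We treat the two remaining limits together.

- In the *flow case* (Theorem 2), $\zeta$ is fixed, $L=\ln(1/R_0)$ and $K_*=K_{\rm uv}$.
- In the *tower case* (Theorem 3), $R_0$ lies in a compact interval, $L=\frac12\ln(1/\zeta)$ and $K_*=K_{\rm ir}$.

In each case the other plateau has bounded length. Translate $t$ so that the long plateau is $I=[0,L]$, up to a bounded shift of one end. Let $d_I(t)$ be the distance from $t$ to the complement of $I$. Equations (B6) and (B7) give

$$|K-K_*|(t,t')\le Ce^{-[d_I(t)+d_I(t')]/8}.\tag{D1}$$

Let $T=\pi/s_*$, and let $\tilde K$ be the kernel with $L$ replaced by $L+T$. We write $\varepsilon$ for $Ce^{-\gamma L}$, where $C$ and $\gamma>0$ may change from line to line, and take $L$ large.

**Step 1: the two ends agree.** We claim that

$$|\tilde K(t,t')-K(t,t')|\le\varepsilon\quad(t,t'\le\tfrac34L),\qquad |\tilde K(t+T,t'+T)-K(t,t')|\le\varepsilon\quad(t,t'\ge\tfrac14L).\tag{D2}$$

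In the flow case, the first region involves only a change of the regulator, of relative size $O(R_0^{1/2})$. In the second region, Eqs. (B3) and (B5) show that $K$ is a fixed function of $R_0p$ and $R_0p'$, up to $O(R_0^{1/4})$.

In the tower case, the first region is $P\le\zeta^{1/8}$. There

$$K=\frac{(pp')^{3/2}X_{\rm ir}}{\sqrt{(c_1\zeta+bp^2)(c_1\zeta+bp'^2)}}+O(\zeta^{1/16}).$$

For $P\ge\zeta^{3/4}$ this follows from Eqs. (B2) and (B5). For smaller $P$, both kernels are $O(\zeta^{1/4})$. The main term depends only on $p/\sqrt\zeta$ and $p'/\sqrt\zeta$. In the second region $p,p'\ge\zeta^{3/8}$, the change of $z$ is $O(\zeta)$ while $h\ge cP^2$ and $\partial_zD\le C$. It therefore alters $K$ by $O(\zeta^{1/4})$. This proves Eq. (D2).

Let $V_<$ and $V_>$ be the restrictions of $K-K_*$ to $t,t'<\frac38L$ and to $t,t'>\frac58L$. By Eqs. (B6), (D1), (D2) and Schur's test,

$$K=K_*+V_<+V_>+O(\varepsilon),\qquad \tilde K=K_*+V_<+V_>^T+O(\varepsilon)$$

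in operator norm, where $V_>^T$ is $V_>$ translated by $T$.

**Step 2: inserting half an oscillation.** Suppose $1-K$ is negative on an $n$-dimensional subspace. Take $\varphi$ in this subspace, with $y$ as in Appendix C, and take $\alpha\in\mathbb C$. With $t_0=L/2$, define

$$\tilde y(t)=\begin{cases}y(t),&t\le t_0,\\ y(t_0)\cos s_*(t-t_0)+\alpha\sin s_*(t-t_0),&t_0\le t\le t_0+T,\\ -y(t-T),&t\ge t_0+T.\end{cases}$$

This function is continuous, and the inserted piece contributes zero to $\int(|\tilde y'|^2-s_*^2|\tilde y|^2)$.

The corresponding $\tilde\varphi$ satisfies $\|\tilde\varphi\|^2\asymp\|\varphi\|^2+|\alpha|^2$. Up to a norm $\varepsilon\|\tilde\varphi\|$, it equals $\varphi$ on the support of $V_<$, and $-\varphi(t-T)$ on the support of $V_>^T$. Hence $\langle\tilde\varphi,(1-\tilde K)\tilde\varphi\rangle\le\varepsilon\|\tilde\varphi\|^2$ on a space of dimension $n+1$. The $(n+1)$th eigenvalue of $1-\tilde K$ is therefore at most $\varepsilon$.

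**Step 3: lowering the operator.** Starting from the parameters of $\tilde K$, replace $R_0$ by $R_0e^{-x}$, with $0<x\le1$. In the flow case also replace $\xi$ by $\xi e^x$ at fixed $z\xi^2$. In the tower case also replace $\zeta$ by $\zeta e^{-2x}$.

For $\mathbf p\cdot\mathbf p'\ge0$ we have $P\le k\le2P$. There the bracket in Eq. (3) is at least $cx\vartheta\mu(p)\mu(p')$, where $\mu=(1+p)^{-4}$. Here $\vartheta=1$ in the flow case and $\vartheta=\zeta$ in the tower case.

Now expand $|f(\mathbf p)\pm f(\mathbf p')|^2$ on this half-space. For $\ell=0$ the cross term is nonnegative. For $\ell\ge1$, the Cauchy-Schwarz inequality bounds it by the diagonal terms times $|\int_0^1P_\ell|\le3^{-1/2}$. Keeping the normalization of $\tilde K$, the new form is therefore at most $1-\tilde K-xv$, where

$$v=c\,\frac{\vartheta\mu+R_0^2p^3}{\Delta},\qquad ce^{-5d_I}\le v\le Ce^{-d_I}.$$

**Step 4: the eigenvalue crosses zero.** From here on $I$ denotes the plateau of $\tilde K$, and $\chi$ its indicator. Let $\varphi$ be a normalized eigenvector of $1-\tilde K-xv$ with eigenvalue in $[0,\varepsilon]$, and put $\Theta=\|e^{-d_I/16}\varphi\|$. Equations (B6) and (D1) give

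$$\|(1-K_*)\chi\varphi\|\le\varepsilon+C\Theta .$$

The Fourier transform of $\chi\varphi$ is bounded by $CL^{1/2}\|\chi\varphi\|$. At least half of its weight thus lies outside intervals of width $c/L$ around $\pm s_*$, where $|1-\hat K_*|\ge c/L$. Hence

$$\|\chi\varphi\|\le CL\,\|(1-K_*)\chi\varphi\| .$$

Since $\|(1-\chi)\varphi\|\le\Theta$, we obtain $\Theta\ge c/L$. Jensen's inequality then gives $\int v|\varphi|^2\ge c\Theta^{80}\ge cL^{-80}$.

By the Hellmann-Feynman theorem, the $(n+1)$th eigenvalue falls with $x$ at least at this rate for as long as it is nonnegative. It is therefore negative at $x=CL^{80}\varepsilon$, which is exponentially small in $L$.

**Step 5: convergence.** Let $L_n$ be the value of $L$ at which the count reaches $n$. By Theorem 1, the sequence $\theta_n=L_n-nT$ is bounded. We may thus take $x=x_n=Ce^{-\gamma n}$ in Step 4.

In the flow case, Steps 2 to 4 give $\theta_{n+1}\le\theta_n+2x_n$. A bounded sequence whose increases are summable converges. This proves Eq. (11).

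In the tower case, $\theta_n$ is a nondecreasing function of $r=\ln R_0$, and Steps 2 to 4 give $\theta_{n+1}(r-x_n)\le\theta_n(r)+x_n$. Iterating from large $n$ yields

$$\limsup_n\theta_n(r')\le\liminf_n\theta_n(r)\qquad\text{for all }r'<r .$$

The intervals $[\liminf\theta_n(r),\limsup\theta_n(r)]$ for different $r$ thus have disjoint interiors. Only countably many of them can have positive length. For every other $r$ the sequence $\theta_n(r)$ converges, which completes the proof of Theorem 3.
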